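# An exact criterion for closure under hyper-MacNeille completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a variety of FL-algebras is closed under hyper-MacNeille completions if and only if it contains the MacNeille completions of its countable finitely subdirectly irreducible members. The case of Heyting algebras solves the problem posed by Harding and Lauridsen. We then extend their theorem on finitely generated varieties to all varieties of Heyting algebras that satisfy a bounded width identity and one of a second explicit sequence of identities. This gives continuum many closed varieties without the finite model property. Neither identity can be omitted.

## 1. Introduction

Ciabattoni, Galatos and Terui [4] introduced the hyper-MacNeille completion $A^+$ of an FL-algebra $A$, that is, of a pointed residuated lattice. Call a variety $\mathcal V$ *hyper-closed* if $A^+\in\mathcal V$ for all $A\in\mathcal V$. We write $\overline A$ for the MacNeille completion and $\mathbb V(A)$ for the variety generated by $A$. We abbreviate "finitely subdirectly irreducible" to *fsi*.

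### Previous results

The only varieties of Heyting algebras closed under MacNeille completions are the trivial variety, Boolean algebras, and all Heyting algebras [6]. Many more are hyper-closed. To my knowledge, the best previous results are these.

* Ciabattoni, Galatos and Terui [4] proved that varieties axiomatized at level $\mathcal P_3$ of the substructural hierarchy are hyper-closed. For general FL-algebras the level is modified to $\mathcal P_3^\flat$.
* Harding and Lauridsen [7] proved that, for a Heyting algebra $A$, the algebra $A^+$ is the MacNeille completion of an extension $S(A)\in\mathbb V(A)$. They deduced that every finitely generated variety of Heyting algebras is hyper-closed. They also treated the variety $\mathsf{BD}_2$ of depth at most two, by a syntactic method which they note applies to further examples.

These are sufficient conditions. Harding and Lauridsen ask [7, Problem 1]:

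> If a variety of Heyting algebras contains the MacNeille completion of each of its fsi members, must it be hyper-closed?

### New results

The answer is yes, and it holds for all FL-algebras. No commutativity, integrality, distributivity or boundedness is needed.

**Theorem A.** *Let $A$ be an FL-algebra. Every countable subalgebra of $A^+$ embeds in a product of algebras $\overline C$, where each $C$ is a countable fsi homomorphic image of a subalgebra of $A$.*

*Consequently, the following are equivalent for a variety $\mathcal V$ of FL-algebras:*

1. *$\mathcal V$ is hyper-closed;*
2. *$\overline C\in\mathcal V$ for every fsi $C\in\mathcal V$;*
3. *$\overline C\in\mathcal V$ for every countable fsi $C\in\mathcal V$.*

*For varieties of Heyting algebras they are also equivalent to:*

4. *$\overline C\in\mathcal V$ for every countable subdirectly irreducible $C\in\mathcal V$.*

In particular, every finitely generated variety of FL-algebras is hyper-closed (Corollary 7). The proof also extends the representation $A^+=\overline{S(A)}$, with $S(A)\in\mathbb V(A)$, to all bounded FL-algebras (Proposition 8).

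For the second theorem, define Heyting terms
$$
\mathsf w_m=\bigvee_{i=0}^m\Big(x_i\to\bigvee_{j\ne i}x_j\Big),\qquad
\mathsf c_0=y,\qquad
\mathsf c_{k+1}=(x_{k+1}\to \mathsf c_k)\vee(y\to x_{k+1}).
$$
The identity $\mathsf w_m\approx1$ is the usual axiom for width at most $m$. The identity $\mathsf c_n\approx1$ excludes from Kripke frames long chains that have a side branch at every step.

**Theorem B.** *Let $A$ be a Heyting algebra satisfying $\mathsf w_m\approx1$ and $\mathsf c_n\approx1$ for some $m,n\ge1$. Then $A^+\in\mathbb V(A)$. If $A$ is fsi, then $A$ and $\overline A$ satisfy the same universal sentences.*

*Hence every variety of Heyting algebras satisfying two such identities is hyper-closed.*

Theorem B covers all finitely generated varieties of Heyting algebras. It also covers continuum many varieties that are not generated by their finite members (Corollary 11). In contrast, finitely generated varieties, $\mathsf{BD}_2$, and $\mathcal P_3$-varieties of Heyting algebras are all generated by their finite members (see [7, Proposition 7.2] for the last).

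Both $\mathsf w_1\approx1$ and $\mathsf c_1\approx1$ define Gödel algebras. Already at index two, neither hypothesis of Theorem B suffices alone.

**Theorem C.** *The variety defined by $\mathsf c_2\approx1$ is not hyper-closed. There is also a variety satisfying $\mathsf w_2\approx1$ that is not hyper-closed.*

The proof of Theorem A builds a generic sequence of hypersequents, in the manner of the Henkin and Rasiowa–Sikorski completeness proofs. It takes the place of the sheaf arguments of [7].

## 2. Preliminaries

An *FL-algebra* $(A,\wedge,\vee,\cdot,\backslash,/,1,0)$ is a lattice and a monoid, with an extra constant $0$, such that
$$ab\le c\iff b\le a\backslash c\iff a\le c/b.$$
Heyting algebras are the case where $\cdot=\wedge$ and $0$ is least. See [5] for background.

Congruence lattices of FL-algebras are distributive. An algebra is *fsi* if it is nontrivial and any two congruences different from the identity $\Delta$ have intersection different from $\Delta$. A nontrivial Heyting algebra is fsi exactly when $a\vee b=1$ implies $a=1$ or $b=1$. It is subdirectly irreducible exactly when it has a greatest element below $1$.

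We say that $E$ *locally embeds* in $C$ if, for every finite $Z\subseteq E$, some injection $Z\to C$ preserves every instance of a basic operation whose arguments and value lie in $Z$. In that case every universal sentence true in $C$ is true in $E$.

### MacNeille completions

Call a subalgebra $C\le E$ *dense* if, whenever $x\not\le y$ in $E$, there are $a,b\in C$ with
$$a\le x,\qquad y\le b,\qquad a\not\le b.$$
Equivalently, $C$ is both join-dense and meet-dense in $E$. Density is transitive.

The MacNeille completion $\overline C$ is a complete FL-algebra containing $C$ as a dense subalgebra [5]. This property determines it up to isomorphism over $C$. Indeed, it determines the lattice; multiplication distributes over all joins, so it is determined by its restriction to $C$; and multiplication determines the residuals. Therefore
$$
C\text{ dense in }E\quad\Longrightarrow\quad E\le\overline E\cong\overline C. \tag{1}
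$$

For a Heyting algebra $C$, let $C\oplus1$ be $C$ with a new top element. It is subdirectly irreducible and has $C$ as a quotient. The characterization above gives $\overline{C\oplus1}=\overline C\oplus1$.

### Hyper-MacNeille completions

We recall the construction of [4, Section 6.2], phrased in terms of congruences. For $a,b\in A$, let $\theta(a,b)=\theta^A(a,b)$ be the least congruence modulo which $a\le b$. It is generated by the pair $(a,a\wedge b)$.

A *hypersequent* is a finite set $h$ of formal expressions $a\Rightarrow b$ with $a,b\in A$. Put
$$\theta(h)=\bigcap_{(a\Rightarrow b)\in h}\theta(a,b),\qquad\theta(\varnothing)=A^2.$$
Call $h$ *valid* if $\theta(h)=\Delta$, and *invalid* otherwise.

For Heyting algebras, $\{a_i\Rightarrow b_i\}_i$ is valid exactly when $\bigvee_i(a_i\to b_i)=1$, as in [7]. In general, validity is equivalent to the condition used in [4]: $\bigvee_i\gamma_i(a_i\backslash b_i)=1$ for all iterated conjugates $\gamma_i$. This equivalence follows from three standard facts [5]:

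* A congruence is determined by the elements $u\le1$ that it identifies with $1$.
* For $\theta(a,b)$, these are the $u\le1$ lying above a finite product of iterated conjugates of $a\backslash b$.
* If $u\vee v=u'\vee v=1$, then $uu'\vee v=1$.

Using sets instead of multisets does not change the completion, since repetitions do not affect validity.

Let $H$ be the set of hypersequents and let $W=H\times A$. Define a monoid operation and a relation on $W$ by
$$(h,a)(g,b)=(h\cup g,ab),$$
$$(h,a)\mathrel N(g,b)\iff h\cup g\cup\{a\Rightarrow b\}\text{ is valid}.$$
For $X\subseteq W$, put
$$X^\rhd=\{w: x\mathrel Nw\text{ for all }x\in X\},\qquad X^\lhd=\{w:w\mathrel Nx\text{ for all }x\in X\},$$
and $\gamma X=X^{\rhd\lhd}$. The closure operator $\gamma$ satisfies $\gamma(\gamma X\,\gamma Y)=\gamma(XY)$. Its closed sets, ordered by inclusion and with product $\gamma(XY)$, form the complete FL-algebra $A^+$. The map
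$$a\longmapsto\{(\varnothing,a)\}^\lhd=\gamma\{(\varnothing,a)\}$$
is an embedding of FL-algebras [4]. The two displayed sets agree by congruence distributivity and the inclusion $\theta(c,b)\subseteq\theta(c,a)\vee\theta(a,b)$. We identify $A$ with its image.

## 3. Proof of Theorem A

Fix an FL-algebra $A$. For $h\in H$, put
$$e_h=\gamma\{(h,1)\}\in A^+.$$

**Lemma 1.** *Let $h,k\in H$, $a,b\in A$ and $X,Y\in A^+$.*

1. *The element $e_h$ is a central idempotent, $e_he_k=e_{h\cup k}$, and $e_\varnothing=1$. If $h\subseteq k$, then $e_k\le e_h$.*
2. *$e_hX\le Y$ if and only if $(h\cup g,c)\in Y$ for every $(g,c)\in X$.*
3. *$e_ha\le X$ if and only if $(h,a)\in X$. In particular, $e_ha\le b$ if and only if $h\cup\{a\Rightarrow b\}$ is valid.*
4. *$e_hY\le b$ if and only if $(h,b)\in Y^\rhd$.*

*Proof.* The element $(h,1)$ is a central idempotent of $W$, and $(h,1)(k,1)=(h\cup k,1)$. Supersets of valid hypersequents are valid, so $(k,1)\in\gamma\{(h,1)\}$ when $h\subseteq k$. This proves part 1.

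Parts 2 and 3 follow from $e_hX=\gamma(\{(h,1)\}X)$ and $e_ha=\gamma\{(h,a)\}$. Part 4 follows from part 2, since $(h\cup g,c)\mathrel N(\varnothing,b)$ is equivalent to $(g,c)\mathrel N(h,b)$. ∎

The next lemma says that a failed inequality in $A^+$ acquires witnesses in $A$ once the hypersequent is enlarged.

**Lemma 2.** *If $e_hX\not\le Y$, then there are an invalid $k\supseteq h$ and a member $a\Rightarrow b$ of $k$ such that $e_ka\le X$ and $e_kY\le b$.*

*Proof.* Choose $(g,a)\in X$ with $(h\cup g,a)\notin Y$. Since $Y$ is closed, there is $(g',b)\in Y^\rhd$ such that
$$k=h\cup g\cup g'\cup\{a\Rightarrow b\}$$
is invalid. By Lemma 1, $e_ka\le e_ga\le X$ and $e_kY\le e_{g'}Y\le b$. ∎

The following is known for subdirectly irreducible FL-algebras [4, Proposition 6.6] and for fsi Heyting algebras [7, Theorem 4.7].

**Lemma 3.** *If $A$ is fsi, then $A^+\cong\overline A$.*

*Proof.* If $k$ is invalid, then $k\cup g$ is valid exactly when $g$ is valid. Hence $e_k=1$. Lemma 2 with $h=\varnothing$ now shows that $A$ is dense in $A^+$. ∎

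**Proposition 4.** *Let $D_0\le A^+$ be countable, and let $X_0\not\le Y_0$ in $D_0$. There are a countable fsi algebra $C\in HS(A)$ and a homomorphism $f:D_0\to\overline C$ with $f(X_0)\not\le f(Y_0)$.*

*Proof.* **The construction.** We build countable subalgebras $D_0\le D_1\le\cdots$ of $A^+$ and invalid hypersequents $h_0\subseteq h_1\subseteq\cdots$. Start with $h_0=\varnothing$. It is invalid because $A^+$, and hence $A$, is nontrivial.

At stage $n$ we treat one pair $(X,Y)\in D_n^2$, beginning with $(X_0,Y_0)$. By the usual bookkeeping, we arrange that every pair from $\bigcup_nD_n$ is eventually treated. A stage has three steps.

(a) If $e_{h_n}X\le Y$, put $k=h_n$. Otherwise take $k\supseteq h_n$ from Lemma 2.

(b) Since $\theta(k)\neq\Delta$, we can choose $(u_n,v_n)\in\theta(k)$ with $u_n\not\le v_n$. Put
$$h_{n+1}=k\cup\{u_n\Rightarrow v_n\}.$$
As $\theta(u_n,v_n)\subseteq\theta(k)$, we have $\theta(h_{n+1})=\theta(u_n,v_n)\ne\Delta$. Thus $h_{n+1}$ is invalid.

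(c) Choose a countable subalgebra $D_{n+1}\supseteq D_n$ containing all elements that occur in $h_{n+1}$, and such that
$$
(u_n,v_n)\in\theta^{D_{n+1}\cap A}(a,b)\quad\text{for all }(a\Rightarrow b)\in k. \tag{2}
$$
This is possible because membership in a principal congruence of $A$ is witnessed by finitely many elements of $A$.

Put $D=\bigcup_nD_n$, $B=D\cap A$ and $h_\infty=\bigcup_nh_n$.

**The quotient.** For $X,Y\in A^+$ define
$$X\preceq Y\iff e_{h_n}X\le Y\text{ for some }n.$$
The $e_{h_n}$ form a decreasing sequence of central idempotents below $1$, so $\preceq$ is a preorder extending $\le$. For such an idempotent $e$, the inequality $eX\le Y$ implies
$$e(X\wedge Z)\le Y\wedge Z,\qquad e(X\vee Z)\le Y\vee Z,\qquad eXZ\le YZ,$$
$$e(Z\backslash X)\le Z\backslash Y,\qquad e(Y\backslash Z)\le X\backslash Z,$$
and their mirror images. Thus $\preceq\cap\succeq$ is a congruence, and $\preceq$ induces the order of the quotient.

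Write $[X]$ for the class of $X$. Let $E$ and $C$ be the images of $D$ and $B$. Then $C\le E$, and $C$ is a countable member of $HS(A)$.

**Density.** If $(a\Rightarrow b)\in h_\infty$, then $h_n\cup\{a\Rightarrow b\}$ is invalid for every $n$, because it is contained in some $h_{n'}$. By Lemma 1(3),
$$
(a\Rightarrow b)\in h_\infty\quad\Longrightarrow\quad[a]\not\le[b]. \tag{3}
$$
If $X,Y\in D$ and $[X]\not\le[Y]$, then Lemma 2 was used when $(X,Y)$ was treated. Hence
$$
[a]\le[X]\ \text{ and }\ [Y]\le[b]\quad\text{for some }(a\Rightarrow b)\in h_\infty. \tag{4}
$$
By (3) and (4), $C$ is dense in $E$.

Lemma 2 was used at stage $0$, so (4) holds for $(X_0,Y_0)$. By (3), $[X_0]\not\le[Y_0]$. Using (1), we obtain a homomorphism $D_0\to E\hookrightarrow\overline C$ with the required separation property.

**The algebra $C$ is fsi.** It is nontrivial by (3). Let $\alpha_1,\alpha_2\neq\Delta$ be congruences of $C$. For $i=1,2$, choose $(s_i,t_i)\in\alpha_i$ with $s_i\not\le t_i$. By (4), there is $(a_i\Rightarrow b_i)\in h_\infty$ with $[a_i]\le s_i$ and $t_i\le[b_i]$.

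Thus $[a_i]\le[b_i]$ modulo $\alpha_i$, so the preimage of $\alpha_i$ in $B$ contains $\theta^B(a_i,b_i)$. Choose $n$ such that both expressions $a_i\Rightarrow b_i$ lie in $h_n$. By (2),
$$([u_n],[v_n])\in\alpha_1\cap\alpha_2.$$
By (3), $[u_n]\ne[v_n]$. Hence $\alpha_1\cap\alpha_2\neq\Delta$. ∎

**Lemma 5.** *If a Heyting algebra $C$ is fsi but not subdirectly irreducible, then $C\oplus1\in\mathbb V(C)$.*

*Proof.* Let $F\subseteq C\setminus\{1\}$ be finite with $0\in F$. The hypotheses give $c$ with $\bigvee F<c<1$. Put
$$d=c\vee\bigvee_{a\in F}(c\to a).$$
Then $d<1$, since $C$ is fsi. For $a\in F$ we have $a<d$ and
$$a\le d\to a\le(c\to a)\wedge((c\to a)\to a)\le a.$$
Fix $F$ pointwise, send the old top of $C\oplus1$ to $d$, and send the new top to $1$. This injection preserves all operations defined on its domain. So $C\oplus1$ locally embeds in $C$. ∎

**Proof of Theorem A.** The first assertion follows by applying Proposition 4 to all pairs $X_0\not\le Y_0$ in the given subalgebra.

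Lemma 3 gives $1\Rightarrow2$, and $2\Rightarrow3\Rightarrow4$ is trivial. If condition 3 holds and $A\in\mathcal V$, then every countable subalgebra of $A^+$ lies in $\mathcal V$ by the first assertion. Hence $A^+\in\mathcal V$.

Finally, assume condition 4 for a variety of Heyting algebras. Let $C\in\mathcal V$ be countable and fsi, but not subdirectly irreducible. By Lemma 5, $C\oplus1\in\mathcal V$. Thus $\overline C\oplus1\in\mathcal V$, and its quotient $\overline C$ lies in $\mathcal V$. This proves condition 3. ∎

## 4. First consequences

**Remark 6.** The fsi members of a $\mathcal P_3$-variety of Heyting algebras are closed under MacNeille completions [3]; see also [2]. Theorem A therefore derives the Heyting case of the preservation theorem of [4] from this fact. This was the motivation for Problem 1 in [7]. The result on $\mathsf{BD}_2$ also follows at once: its subdirectly irreducible members are the algebras $B\oplus1$ with $B$ Boolean, and $\overline B$ is Boolean.

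**Corollary 7.**

1. *Every finitely generated variety of FL-algebras is hyper-closed.*
2. *Every variety of FL-algebras closed under MacNeille completions is hyper-closed.*
3. *The join of two hyper-closed varieties of FL-algebras is hyper-closed.*
4. *The set of Heyting identities that define hyper-closed varieties is recursively enumerable.*

*Proof.* By Jónsson's lemma [8], the fsi members of the variety generated by a class $K$ of FL-algebras lie in $HSP_U(K)$. So the fsi members of a finitely generated variety are finite, hence complete. Likewise, the fsi members of $\mathcal V\vee\mathcal W$ lie in $\mathcal V\cup\mathcal W$. Parts 1–3 now follow from Theorem A.

For part 4, let $\varepsilon$ be an identity. Add a unary predicate $C$ to the language and consider the first-order sentence:

> If the structure is a Heyting algebra and $C$ is a dense fsi subalgebra satisfying $\varepsilon$, then the structure satisfies $\varepsilon$.

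By (1) and Theorem A, this sentence is logically valid exactly when $\varepsilon$ defines a hyper-closed variety. Logical validity is recursively enumerable. ∎

Let $S(A)$ be the subalgebra of $A^+$ generated by $A$ and all the $e_h$. For a Heyting algebra, $e_h$ is the supplement of $\bigvee_{(a\Rightarrow b)\in h}(a\to b)$, and $S(A)$ is the centrally supplemented extension of Harding and Lauridsen; see [7, Proposition 3.5 and Theorem 4.5].

**Proposition 8.** *For every FL-algebra $A$, we have $A^+\cong\overline{S(A)}$. If $A$ is bounded, then $S(A)\in\mathbb V(A)$.*

*Proof.* By Lemma 1, $\gamma\{(h,a)\}=e_ha$ and $\{(h,b)\}^\lhd=e_h\backslash b$. Every closed set is a join of sets of the first kind and a meet of sets of the second. So $S(A)$ is dense in $A^+$.

Suppose $A$ has a least element $\bot$. It is also least in $A^+$, since $(\varnothing,\bot)$ is $N$-related to everything. Each finite subset of $S(A)$ lies in a subalgebra $D_0$ generated by a finite set $G\subseteq A$ containing $\bot$, together with the elements $e_{\{c\Rightarrow d\}}$ for $c,d\in G$.

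Apply the construction of Proposition 4 to $D_0$ and any pair $X_0\not\le Y_0$ in it. We claim that $D_0$ is mapped into $C$. Let $e=e_{\{c\Rightarrow d\}}$ with $c,d\in G$.

If $[c]\le[d]$, then some $h_n\cup\{c\Rightarrow d\}$ is valid. Hence $e_{h_n}e=\bot$ and $[e]=[\bot]$.

Otherwise, (4) gives $n$ and $(a\Rightarrow b)\in h_n$ such that $\theta(h_n)$ meets both $\theta(a,c)$ and $\theta(d,b)$ in $\Delta$. Since
$$\theta(h_n)\subseteq\theta(a,b)\subseteq\theta(a,c)\vee\theta(c,d)\vee\theta(d,b),$$
distributivity gives $\theta(h_n)\subseteq\theta(c,d)$. As $e_h$ depends only on $\theta(h)$, we get $e_{h_n}e=e_{h_n}$. Hence $[e]=[1]$.

This proves the claim. So $D_0$ embeds in a product of members of $HS(A)$, and therefore $S(A)\in\mathbb V(A)$. ∎

## 5. Proof of Theorem B

An element $p\ne1$ of a Heyting algebra is *prime* if $a\wedge b\le p$ implies $a\le p$ or $b\le p$. By distributivity, this is equivalent to being meet-irreducible. For prime $p$,
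$$
a\not\le p\quad\Longrightarrow\quad a\to p=p. \tag{5}
$$
For finite sets $F,G$ of primes it follows that
$$
\begin{aligned}
\bigwedge F\le\bigwedge G&\iff\text{each member of $G$ is above a member of $F$},\\
\bigwedge F\to\bigwedge G&=\bigwedge\{r\in G:\text{$r$ is above no member of $F$}\}.
\end{aligned} \tag{6}
$$

Until the last paragraph of the proof of Theorem B, let $A$ be an fsi Heyting algebra satisfying $\mathsf w_m\approx1$ and $\mathsf c_n\approx1$. Let $P$ be its set of primes.

**Lemma 9.** *In each of $A$ and $\overline A$, every element is a finite meet of primes, and antichains of primes have at most $m$ elements.*

*Proof.* Call a finite family *irredundant* if omitting any member changes its meet. Subfamilies of irredundant families are irredundant.

Suppose that $b_0,\dots,b_m\in\overline A$ is irredundant. By density, choose $a_i\in A$ with $a_i\le\bigwedge_{j\ne i}b_j$ and $a_i\not\le b_i$. Since $\bigvee_{j\ne i}a_j\le b_i$, no disjunct of $\mathsf w_m(a_0,\dots,a_m)$ equals $1$. This is impossible, because $A$ is fsi and satisfies $\mathsf w_m\approx1$.

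So irredundant families in either algebra have at most $m$ members. A finite antichain of primes is irredundant, which proves the second assertion.

Now work in either algebra. The element $1$ is the empty meet. For $b\ne1$, take an irredundant representation $b=b_1\wedge\dots\wedge b_k$ of maximal length. Put $c=b_2\wedge\dots\wedge b_k$ and $p=c\to b_1$. Then $p\ge b_1$ and $p\wedge c=b$, so $p,b_2,\dots,b_k$ is again an irredundant representation of $b$. In particular, $p\neq1$.

If $p=u\wedge v$ with $u,v>p$, then neither $u\wedge c$ nor $v\wedge c$ is below $b_1$. Thus $u,v,b_2,\dots,b_k$ is a longer irredundant representation, a contradiction. So $p$ is prime. Repeat this replacement for $b_2,\dots,b_k$ in turn. ∎

Each $p\in P$ remains prime in $\overline A$. Indeed, if $u,v\not\le p$, choose $a\le u$ and $b\le v$ in $A$ with $a,b\not\le p$. Then $a\wedge b\not\le p$.

For a prime $q$ of $\overline A$, put
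$$P_q=\{p\in P:p\le q\}.$$
If $a\in A$ and $a\le q$, write $a$ as a finite meet of members of $P$. One of them is below $q$, so $a$ is below a member of $P_q$. Consequently,
$$
P_q\text{ is nonempty and upward directed, and }\bigvee P_q=q. \tag{7}
$$

**Lemma 10.** *If $q,r$ are incomparable primes of $\overline A$, then $q\vee r=p\vee s$ for some $p\in P_q$ and $s\in P_r$. In particular, $q\vee r\in A$.*

*Proof.* Suppose not. By (7), choose $p_0\in P_q$ and $s_0\in P_r$ with $p_0\not\le r$ and $s_0\not\le q$.

Given $p_i\in P_q$ and $s_i\in P_r$, we have $p_i\vee s_i<q\vee r$. By Lemma 9, there is $z_i\in P$ with
$$p_i\vee s_i\le z_i,\qquad q\vee r\not\le z_i.$$
By (7), choose $p_{i+1}\ge p_i$ in $P_q$ and $s_{i+1}\ge s_i$ in $P_r$ such that $p_{i+1}\vee s_{i+1}\not\le z_i$.

By symmetry, we may assume that $p_{i+1}\not\le z_i$ for all $i$ in an infinite set $I$. For $i<j$ in $I$ we then have $p_j\not\le z_i$, and hence $z_j\not\le z_i$. Since $P$ has no infinite antichain, Ramsey's theorem gives an infinite subset of $I$ on which the $z_i$ increase. Also, $z_i\not\le p_j$ for all $i,j$, because $s_0\le z_i$ and $p_j\le q$.

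After renumbering, we have members of $P$ such that, for all $k$,
$$z_k\le z_{k+1},\qquad p_k\le z_k,\qquad p_{k+1}\not\le z_k,\qquad z_0\not\le p_k.$$
Evaluate the terms $\mathsf c_k$ in $A$ at $y=z_0$ and $x_k=p_k$. We claim that $\mathsf c_k\le z_k$. This is clear for $k=0$. By induction and (5),
$$\mathsf c_{k+1}\le(p_{k+1}\to z_k)\vee(z_0\to p_{k+1})=z_k\vee p_{k+1}\le z_{k+1}.$$
Thus $\mathsf c_n\le z_n<1$, a contradiction. ∎

**Proof of Theorem B.** We show that $\overline A$ locally embeds in $A$. Let $Z\subseteq\overline A$ be finite. Choose a finite set $Q_0$ of primes of $\overline A$ such that every member of $Z$ is the meet of a subset of $Q_0$.

By Lemmas 9 and 10, we can enlarge $Q_0$ to a finite set $Q$ of primes so that $0$, and $q\vee r$ for all incomparable $q,r\in Q_0$, are meets of subsets of $Q\cap P$.

Choose $q'\in P_q$ for each $q\in Q$ so that:

(i) $q'\not\le r$ whenever $r\in Q$ and $q\not\le r$;

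(ii) $r'\le q'$ whenever $r\in Q$ and $r<q$;

(iii) $q'=q$ whenever $q\in P$;

(iv) $q'\vee r'=q\vee r$ whenever $q,r\in Q_0$ are incomparable.

To do this, first fix witnesses from Lemma 10 for each pair in (iv). Then proceed upward along a linear extension of $Q$. By (7), each requirement on $q'$ is met by taking $q'$ above a particular member of $P_q$. There are finitely many requirements, and $P_q$ is directed, so the choice is possible.

By (i) and (ii), $q\le r$ if and only if $q'\le r'$. Hence, by (6),
$$f\Big(\bigwedge F\Big)=\bigwedge_{q\in F}q'\qquad(F\subseteq Q)$$
is a well-defined injection into $A$ that preserves $\wedge$, $\to$ and $1$.

By (iii), $f$ fixes all meets of subsets of $Q\cap P$. In particular, $f(0)=0$. Moreover,
$$f(q\vee r)=q'\vee r'\qquad(q,r\in Q_0).$$
For comparable $q,r$ this follows from (ii). For incomparable $q,r$, both sides equal $q\vee r$, by the choice of $Q$ and (iv). For $F,G\subseteq Q_0$, distributivity now gives
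$$f\Big(\bigwedge F\vee\bigwedge G\Big)=\bigwedge_{q\in F,\,r\in G}(q'\vee r')=f\Big(\bigwedge F\Big)\vee f\Big(\bigwedge G\Big).$$
So $f|_Z$ is the required injection. Since also $A\le\overline A$, the two algebras satisfy the same universal sentences.

Finally, let $A$ be any Heyting algebra satisfying the two identities. Every fsi $C\in\mathbb V(A)$ satisfies them, so $\overline C\in\mathbb V(C)\subseteq\mathbb V(A)$. Theorem A gives $A^+\in\mathbb V(A)$. ∎

Following [9], a Heyting algebra has *incomparability degree at most $d$* if, within each principal upset of its poset of prime filters, each point is incomparable with at most $d$ points. The *Kuznetsov–Gerčiu variety* $\mathsf{KG}$ is generated by the finite linear sums of one-generated Heyting algebras.

**Corollary 11.** *Let $\mathcal V$ be generated by Heyting algebras with a common finite bound on their incomparability degrees. Then every subvariety of $\mathcal V$ is hyper-closed.*

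*This applies to all finitely generated varieties of Heyting algebras and to $\mathsf{KG}$. In particular, there are $2^{\aleph_0}$ hyper-closed varieties of Heyting algebras that are not generated by their finite members.*

*Proof.* Let $X$ be a poset in which, within each principal upset, each point is incomparable with fewer than $n$ points. It suffices to show that the algebra of all upsets of $X$ satisfies $\mathsf w_n\approx1$ and $\mathsf c_n\approx1$. Fix a valuation and identify terms with their values.

Above a point outside $\mathsf w_n$ there is, for each $i$, a point in $x_i\setminus\bigcup_{j\ne i}x_j$. These points form an antichain of size $n+1$, which is impossible.

Suppose $t_n\notin\mathsf c_n$. For $k=n,\dots,1$, choose $t_{k-1},s_k\ge t_k$ with
$$t_{k-1}\in x_k\setminus\mathsf c_{k-1},\qquad s_k\in y\setminus x_k.$$
Then $t_k\notin x_k$, so $t_n<\dots<t_0$. The $n$ points $t_0,\dots,t_{n-1}$ lie in $x_n\setminus y$, while $s_n\in y\setminus x_n$. So all of them are incomparable with $s_n$, a contradiction.

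The hypothesis clearly holds for a single finite algebra. The dual poset of a one-generated Heyting algebra is an upset of the Rieger–Nishimura ladder with its limit point. There, each point is incomparable with at most two others. Linear sums preserve this bound, so the hypothesis holds for $\mathsf{KG}$.

Finally, G. Bezhanishvili, N. Bezhanishvili and de Jongh [1] proved that continuum many subvarieties of $\mathsf{KG}$ lack the finite model property. ∎

Hyper-closed varieties of Heyting algebras are closed under canonical extensions [7, Theorem 7.5]. So all the varieties in Theorem B are also canonical.

## 6. Proof of Theorem C

By Lemma 3, it suffices in each case to find an fsi algebra whose MacNeille completion leaves the variety.

### The identity $\mathsf c_2\approx1$

Let $T=\mathbb N\cup\{\infty\}$ be the one-point compactification of the discrete space $\mathbb N$, and let $\mathcal O$ be its Heyting algebra of open sets. Let $L$ consist of the finite subsets of $\mathbb N$ and the cofinite subsets of $T$.

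The formula $U\to V=\operatorname{int}((T\setminus U)\cup V)$ shows that $L$ is a subalgebra of $\mathcal O$. It is a basis and contains the complement of each point, so it is dense. Hence $\overline L=\mathcal O$.

The algebra $L$ satisfies $\mathsf c_1\approx1$. Indeed, for $U,V\in L$, the sets $(T\setminus U)\cup V$ and $(T\setminus V)\cup U$ cover $T$, so their interiors cover $\mathbb N$. If $U$ or $V$ is finite, one of the two sets is a neighbourhood of $\infty$. Otherwise both are cofinite, hence open.

It follows that every value of $\mathsf c_1$ in $L\oplus1$ is at least the old top $T$. So, under any valuation, either $x_2=1$ or $x_2\le\mathsf c_1$. In both cases $\mathsf c_2=1$.

In $\overline{L\oplus1}=\mathcal O\oplus1$, let $y$ be the set of even numbers, $x_1$ the set of odd numbers, and $x_2=T\setminus\{0\}$. Then $\mathsf c_1=\mathbb N$, so $x_2\not\le\mathsf c_1$. Also $y\not\le x_2$. Since the new top is join-irreducible, $\mathsf c_2\ne1$.

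### A variety of width two

Let $X$ consist of points $o,p,q$ and $u_i,v_i,z_i$ for $i\in\mathbb N$. Its order is generated by
$$o<q<z_0<z_1<\cdots\ \cdots<u_1<u_0,$$
$$o<p<\cdots<v_1<v_0,\qquad q<v_i<u_i\quad(i\in\mathbb N).$$
The poset $X$ is a union of two chains and has greatest element $u_0$. It is a meet-semilattice: the incomparable pairs and their meets are
$$p\wedge q=p\wedge z_i=o,\qquad v_i\wedge z_j=q,\qquad v_i\wedge u_j=v_j\ \ (i<j).$$

Let $L$ consist of the sets $X\setminus{\downarrow}F$ with $F$ finite. This is a bounded sublattice of the algebra of upsets of $X$. For $U=X\setminus{\downarrow}F$ and $V=X\setminus{\downarrow}G$, the implication in that algebra is
$$U\to V=X\setminus{\downarrow}(G\cap U).$$
So $L$ is a Heyting subalgebra, and it satisfies $\mathsf w_2\approx1$. It is fsi because every proper upset omits $o$.

We claim that $L$ satisfies
$$
(x_2\to\mathsf c_1)\vee((x_2\to\mathsf c_1)\to\mathsf c_1)\approx1. \tag{8}
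$$
Put $x_1=U$ and $y=V$. If these are comparable, then $\mathsf c_1=1$ and (8) holds.

Otherwise, $G\cap U$ and $F\cap V$ are nonempty subsets of $U\setminus V$ and $V\setminus U$, respectively. Each point of one is therefore incomparable with each point of the other. Since $X$ has no three-element antichain, both sets are chains. Let $g$ and $f$ be their greatest elements. Then
$$\mathsf c_1=X\setminus{\downarrow}(f\wedge g),$$
which is prime in $L$. Now (8) follows from (5).

Let $\mathcal O$ be the topology with basis $L$. All its members are upsets, so the implication of $L$ agrees with that of $\mathcal O$. Each open set $U$ is the intersection of the sets $X\setminus{\downarrow}t$ with $t\notin U$. Thus $L$ is dense in $\mathcal O$, and $\overline L=\mathcal O$.

Consider the open sets
$$U=\bigcup_j(X\setminus{\downarrow}u_j)=\{u_i,v_i:i\in\mathbb N\},\qquad V=X\setminus{\downarrow}v_0=\{u_i,z_i:i\in\mathbb N\}.$$
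The closure of $U\setminus V$ is ${\downarrow}v_0$. A finitely generated downset containing all the $z_i$ contains some $u_j$, so the closure of $V\setminus U$ is
$$\bigcap_j{\downarrow}u_j=\{o,p,q\}\cup\{z_i:i\in\mathbb N\}.$$
Hence, in $\mathcal O$, the valuation $x_1=U$, $y=V$ gives $\mathsf c_1=X\setminus\{o,p,q\}$.

Take $x_2=X\setminus\{o,p\}$. The two disjuncts of (8) are then $X\setminus\{o,q\}$ and $X\setminus\{o,p\}$. Their union omits $o$. So $\overline L$ fails (8), and $\mathbb V(L)$ is not hyper-closed. ∎

## References

[1] G. Bezhanishvili, N. Bezhanishvili and D. de Jongh, The Kuznetsov–Gerčiu and Rieger–Nishimura logics: the boundaries of the finite model property, *Logic and Logical Philosophy* 17 (2008), 73–110.

[2] G. Bezhanishvili, J. Harding, J. Ilin and F. M. Lauridsen, MacNeille transferability and stable classes of Heyting algebras, *Algebra Universalis* 79 (2018), Art. 55.

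[3] A. Ciabattoni, N. Galatos and K. Terui, MacNeille completions of FL-algebras, *Algebra Universalis* 66 (2011), 405–420.

[4] A. Ciabattoni, N. Galatos and K. Terui, Algebraic proof theory: hypersequents and hypercompletions, *Annals of Pure and Applied Logic* 168 (2017), 693–737.

[5] N. Galatos, P. Jipsen, T. Kowalski and H. Ono, *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*, Elsevier, 2007.

[6] J. Harding and G. Bezhanishvili, MacNeille completions of Heyting algebras, *Houston Journal of Mathematics* 30 (2004), 937–952.

[7] J. Harding and F. M. Lauridsen, Hyper-MacNeille completions of Heyting algebras, arXiv:1912.09166. Numbering refers to the arXiv version.

[8] B. Jónsson, Algebras whose congruence lattices are distributive, *Mathematica Scandinavica* 21 (1967), 110–121.

[9] T. Moraschini and J. J. Wannenburg, Epimorphism surjectivity in varieties of Heyting algebras, arXiv:1908.00287.
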